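# A short proof that the Baire hierarchy of local problems on free groups is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weilacher proved that for each $n\ge1$ some locally checkable labeling problem on $\mathbb F_2$ always has solutions of Baire class $n$, but not always of Baire class $n-1$. We give a short proof from textbook facts: any Borel solution can be made to evaluate an arbitrary $\mathbf\Pi^0_n$ formula with probability one, and averaging does not raise Borel complexity. The same argument gives a problem with projective solutions but no Borel solution, answering a question of Weilacher.

## 1. Introduction

A *locally checkable labeling problem* (LCL) on a countable group $G$ consists of a finite label set $\Lambda$, a finite set $K\subseteq G$, and a set $\mathcal A\subseteq\Lambda^K$. A *solution* on a free action $G\curvearrowright\Omega$ is a map $c:\Omega\to\Lambda$ with $(c(gx))_{g\in K}\in\mathcal A$ for all $x$. It has *Baire class $n$* if its fibers are $\mathbf\Delta^0_{n+1}$. The class $\mathtt{BAIRE}_n(G)$ consists of the LCLs that have such a solution on every free continuous action of $G$ on a zero-dimensional Polish space.

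**Theorem 1** (Weilacher [7]). *For every $n\geq1$, $\mathtt{BAIRE}_{n-1}(\mathbb F_2)\subsetneq\mathtt{BAIRE}_n(\mathbb F_2)$. The same holds for every countable group containing $\mathbb F_2$.*

**Previous work.** The only earlier proof I know is the one in [7]. After a separate base case, it adds one free generator at a time. Each step combines three tools:

- a refinement of Marks's game lemma, with real labels and control of the label at the identity [4];
- Mátrai's theory of topological Hurewicz test pairs [6];
- Wadge determinacy.

**What is new.** We prove the lower bound by one explicit randomized reduction (Section 4). It needs neither test pairs nor Wadge determinacy, and there is no induction over groups. Games enter once, to control a single bit. They are played on a four-letter alphabet, and we prove all that we need about them (Section 3).

Beyond basic measure theory and topology, the proof of Theorem 1 quotes only these facts:

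- Borel games are determined [5].
- For $1\le\xi<\omega_1$, some $\mathbf\Pi^0_\xi$ subset of $2^\omega$ is not $\mathbf\Sigma^0_\xi$ [1, §22].
- Bernoulli shifts are mixing, so their squares are ergodic.

Section 5, which is not needed for Theorem 1, uses the same reduction to answer the last question of [7].

**Credit.** Our LCL is a streamlined version of Weilacher's. The idea of making a 2-coloring the price of a false existential claim is his. The game, the gluing of strategies, and the use of disjoint cycles on non-free orbits are adapted from Marks [3, §2]. The greedy construction in Section 2 and the obstruction to 2-coloring in Lemma 4 are standard (see [2]), as is Lemma 5 (see [1, §22]).

**Notation.** A group $G$ acts on $Q^G$ by $(gx)(h)=x(hg)$. We write $\operatorname{Fr}(Q^G)$ for the set of points with trivial stabilizer. For $Q$ finite or $Q=2^\omega$ this is a $G_\delta$ set, hence a zero-dimensional Polish space.

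## 2. The problem and the upper bound

Let $T$ be a map from a set to itself, and let $D$ be a subset. A function $e$ with values in $\{-1,0,1\}$ obeys the **parity rule for $(T,D)$** if
$$
e(x)=\begin{cases}1&\text{if }x\in D,\\ -e(Tx)&\text{if }x\notin D.\end{cases}
$$
The rule has a *canonical solution*: put $e(x)=(-1)^j$ for the least $j\ge0$ with $T^jx\in D$, and $e(x)=0$ if there is no such $j$.

Fix $n\ge1$. Let $\Gamma=A*B\cong\mathbb F_{n+1}$, where $A$ is free on $a_0,\dots,a_{n-1}$ and $B$ is free on $b$. The LCL $L_n$ asks for functions $c_0,\dots,c_{n-1}$ with values in $\{-1,0,1\}$ and a function $c_n$ with values in $\{0,1\}$ such that:

- **(L1)** for every $x$, the values $c_n(x),c_n(bx),c_n(b^2x)$ are not all equal;
- **(L2)** for $k<n$, the function $c_k$ obeys the parity rule for $(a_k,\,c_{k+1}^{-1}(0))$.

**Proposition 2.** $L_n\in\mathtt{BAIRE}_n(\Gamma)$.

*Proof.* Given a free continuous action on a zero-dimensional Polish space, partition the space into clopen sets $V_0,V_1,\dots$ with $V_i\cap bV_i=\emptyset$. Put
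$$M_i=V_i\setminus\bigcup_{j<i}(bM_j\cup b^{-1}M_j),\qquad M=\bigcup_iM_i .$$
The set $M$ is clopen, because it meets each $V_i$ in a clopen set. No two $b$-neighbors lie in $M$, and every point outside $M$ has a $b$-neighbor in $M$. So $c_n=1_M$ is continuous and satisfies (L1).

For $k=n-1,\dots,0$, let $c_k$ be the canonical solution of (L2). If $c_{k+1}^{-1}(0)$ is $\mathbf\Delta^0_m$, then $c_k^{-1}(1)$ and $c_k^{-1}(-1)$ are $\mathbf\Sigma^0_m$, and $c_k^{-1}(0)$ is $\mathbf\Pi^0_m$. Hence $c_k$ has Baire class $n-k$. ∎

## 3. Prescribing one bit

From now on, let $X=\operatorname{Fr}(4^\Gamma)$. The next lemma lets us prescribe $c_n$ along an $A$-orbit. Its parameter $r$ serves only to ensure freeness.

**Lemma 3.** *Let $d:X\to2$ be Borel and nonconstant on every $B$-orbit. There is a continuous $A$-equivariant map $f:2^A\times\operatorname{Fr}(2^A)\to X$ with $d(f(u,r))=u(1)$ for all $u,r$.*

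*Proof.* A *letter* is a generator of $\Gamma$ or the inverse of one. Throughout, $H$ denotes either $A$ or $B$.

**Step 1: pointers on non-free orbits.** We define a Borel map $p$ from $4^\Gamma\setminus X$ to the letters such that
$$
\text{if }p(hx)\in H\text{ for all }h\in H,\text{ then a nontrivial element of }H\text{ fixes }x.\tag{1}
$$

For a nonempty reduced word $w=g_m\cdots g_1$, write $w_i=g_i\cdots g_1$ and $w_0=1$. Enumerate the pairs $(w,U)$ such that $U\subseteq 4^\Gamma$ is clopen and $w_0U,\dots,w_{m-1}U$ are pairwise disjoint. For each non-free orbit $O$, take the first pair such that $w$ fixes a point of $O\cap U$. Such a pair exists: if $w$ is a shortest nonempty reduced word fixing some point $x\in O$, then $w_0x,\dots,w_{m-1}x$ are distinct, and a small clopen neighborhood of $x$ works.

The cycles $(w_0x,\dots,w_{m-1}x)$, for $x\in O\cap U$ fixed by $w$, are pairwise disjoint. On them put $p(w_ix)=g_{i+1}$. At every other $x\in O$, let $p(x)$ be the first letter that moves $x$ closer to the union of these cycles in the Schreier graph. All quantifiers in this definition are countable, so $p$ is Borel.

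Iterating $x\mapsto p(x)x$ leads to a cycle and then goes around it. Under the hypothesis of (1), this walk uses only letters of $H$. So $w\in H$, and $w$ fixes $hx$ for some $h\in H$. Then $h^{-1}wh$ fixes $x$, proving (1).

**Step 2: the games.** Let $W_H$ be the set of nonempty reduced words whose rightmost letter is *not* in $H$. Thus $\Gamma=\{1\}\sqcup W_A\sqcup W_B$.

For $i\in2$ and $\ell\in4$, the game $\mathcal G(i,\ell)$ has two players, named $A$ and $B$, who build a point $x\in4^\Gamma$ with $x(1)=\ell$. In round $k\ge1$, player $A$ labels the words of length $k$ in $W_A$, and then player $B$ labels those in $W_B$.

- If $x\in X$, then $A$ wins exactly when $d(x)=i$.
- If $x\notin X$, the winner is the player $H$ with $p(x)\in H$.

These eight games are Borel. Fix a winning strategy for the winner of each.

**Step 3: gluing.** Suppose that $(i_h)_{h\in H}\in2^H$ and $(\ell_h)_{h\in H}\in\operatorname{Fr}(4^H)$, and that player $H$ wins every $\mathcal G(i_h,\ell_h)$. We claim that there is a unique $x\in4^\Gamma$ such that, for each $h\in H$, the point $hx$ is a play of $\mathcal G(i_h,\ell_h)$ following the fixed strategy. We also claim that $x\in X$.

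Every element of $\Gamma$ is uniquely of the form $vh$ with $v\in W_H\cup\{1\}$ and $h\in H$. Call $|v|$ its *depth*. We define $x$ by recursion on depth, starting with $x(h)=\ell_h$. In the play $hx$, the opponent's moves in rounds $\le k$ are the values $x(v'h)$ with $|v'|\le k$ and $v'$ ending in a letter of $H$. These elements $v'h$ have depth less than $k$. So the values at depths less than $k$ determine the strategy's move in round $k$, namely the values $x(vh)$ for $v\in W_H$ of length $k$. This gives existence and uniqueness. It also shows that each coordinate of $x$ depends on only finitely many pairs $(i_h,\ell_h)$.

If $x\notin X$, then $p(hx)\in H$ for all $h\in H$, since $H$ wins all these plays. By (1), a nontrivial element of $H$ fixes $x$, and hence fixes $x|_H=(\ell_h)_h$. This contradiction shows that $x\in X$.

**Step 4: conclusion.** Suppose that $B$ wins both $\mathcal G(i,\ell)$ and $\mathcal G(i,\ell')$, where $\ell\ne\ell'$. Glue along $B$, using $(i,\ell)$ at the identity and $(i,\ell')$ elsewhere. We get $x\in X$ with $d=1-i$ on all of $Bx$, contrary to the hypothesis.

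So for each $i$, player $B$ wins for at most one of the four labels. This leaves two labels $\ell^0\neq\ell^1$ for which $A$ wins with either value of $i$. Let $f(u,r)$ be the result of gluing along $A$ with $(i_h,\ell_h)=(u(h),\ell^{r(h)})$. By Step 3, $f$ is continuous and takes values in $X$, and by uniqueness it is equivariant. Since $A$ wins the play $f(u,r)$, we have $d(f(u,r))=u(1)$. ∎

## 4. The lower bound

We use two simple facts about measure.

**Lemma 4.** *Let $T$ preserve a probability measure, with $T^2$ ergodic. Let $D$ be measurable, and let $e$ be a measurable function obeying the parity rule for $(T,D)$. If $D$ is null, then $e=0$ a.e. Otherwise $e\ne0$ a.e.*

*Proof.* If $D$ is null, then $e\circ T=-e$ a.e. So $e$ is a.e. $T^2$-invariant, hence a.e. constant, and the constant equals its negative. Otherwise almost every forward orbit meets $D$, and the rule gives $e=\pm1$ a.e. ∎

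**Lemma 5.** *Let $(Z,\mu)$ be a probability space. Let $F_y:Z\to X$, for $y\in2^\omega$, be measurable maps such that $y\mapsto F_y(\zeta)$ is continuous for each $\zeta\in Z$. If $E\subseteq X$ is $\mathbf\Sigma^0_\xi$, then so is $\{y:\mu(F_y^{-1}E)>\theta\}$, for every real $\theta$.*

*Proof.* We induct on $\xi$. If $E$ is open, then $y\mapsto\mu(F_y^{-1}E)$ is lower semicontinuous by Fatou's lemma. If $\xi>1$, write $E$ as an increasing union of sets $E_j\in\mathbf\Pi^0_{\xi_j}$ with $\xi_j<\xi$. Then $\mu(F_y^{-1}E)>\theta$ if and only if, for some $j$ and some rational $q>\theta$,
$$\mu\big(F_y^{-1}(X\setminus E_j)\big)\le1-q .$$
The displayed condition is $\mathbf\Pi^0_{\xi_j}$ by induction. ∎

**Proposition 6.** *If $(c_0,\dots,c_n)$ is a Borel solution of $L_n$ on $X$, then $E=c_0^{-1}(0)$ is not $\mathbf\Sigma^0_n$.*

*Proof.* **The formula.** Fix $S\subseteq2^\omega$ that is $\mathbf\Pi^0_n$ but not $\mathbf\Sigma^0_n$. Unfolding the definition of $\mathbf\Pi^0_n$ gives sets $S_s\subseteq 2^\omega$, for $s\in\omega^{\le n}$, such that $S_\emptyset=S$, the set $S_s$ is clopen when $|s|=n$, and
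$$
S_s=2^\omega\setminus\bigcup_{j\in\omega}S_{s^\frown j}\tag{2}
$$
when $|s|<n$.

**The probability space.** Let $Z=\omega^\omega\times\operatorname{Fr}(2^A)$. Choose $(z,r)\in Z$ with all coordinates independent, where $z(m)=j$ with probability $2^{-j-1}$ and each $r(h)$ is a fair bit. Such an $r$ almost surely has trivial stabilizer. Call this measure $\mu$.

Let $a_k$ act on $\omega^\omega$ by fixing the coordinates $m<k$ and permuting the coordinates $m\ge k$ in a single infinite cycle. Since $A$ is free, this defines an action of $A$. Let $A$ act diagonally on $Z$.

For $s\in\omega^{\le n}$, the set $Z_s=\{(z,r):z\text{ extends }s\}$ has positive measure. If $|s|=k<n$, then $a_k$ preserves $Z_s$ and moves all the remaining coordinates of $(z,r)$ along infinite cycles. So $a_k$ is a Bernoulli shift on $Z_s$ with the normalized measure, and Lemma 4 applies to it.

**The reduction.** By (L1), Lemma 3 applies to $d=c_n$ and gives a map $f$. For $y\in2^\omega$, define
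$$
F_y(z,r)=f(u_{y,z},r),\qquad\text{where}\quad u_{y,z}(h)=0\iff y\in S_{(hz)|n}.
$$
The sets $S_{(hz)|n}$ are clopen, so $F_y(z,r)$ is continuous in $(y,z,r)$. Also $u_{y,gz}=g\,u_{y,z}$ for $g\in A$, so $F_y:Z\to X$ is $A$-equivariant.

Fix $y$ and put $e_k=c_k\circ F_y$. We claim that for all $k\le n$ and $s\in\omega^k$,
$$
e_k(\zeta)=0\iff y\in S_s\qquad\text{for a.e. }\zeta\in Z_s.\tag{3}
$$
For $k=n$ this holds because $e_n(z,r)=u_{y,z}(1)$. Now assume (3) for $k+1$, and let $s\in\omega^k$. By (L2) and equivariance, $e_k$ obeys the parity rule on $Z_s$ for $(a_k,D)$, where $D=Z_s\cap e_{k+1}^{-1}(0)$. Up to a null set, $D$ is the union of those $Z_{s^\frown j}$ with $y\in S_{s^\frown j}$. By (2), $D$ is therefore null exactly when $y\in S_s$. Lemma 4 now gives (3) for $k$.

Taking $k=0$ in (3), we obtain
$$S=\{y:\mu(F_y^{-1}E)>0\}.$$
Since $S$ is not $\mathbf\Sigma^0_n$, Lemma 5 shows that $E$ is not $\mathbf\Sigma^0_n$. ∎

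**Proof of Theorem 1.** A countable group $G$ containing $\mathbb F_2$ contains a copy of $\Gamma$, so $L_n$ is an LCL on $G$. Restricting actions to $\Gamma$ and applying Proposition 2 gives $L_n\in\mathtt{BAIRE}_n(G)$.

Extend each $x\in X$ to $\bar x\in5^G$ by using the fifth symbol outside $\Gamma$. If $g\bar x=\bar x$, then $\bar x(g)=\bar x(1)$, so $g\in\Gamma$, and hence $g=1$. Thus $x\mapsto\bar x$ is a continuous $\Gamma$-equivariant map $X\to\operatorname{Fr}(5^G)$. A Baire class $n-1$ solution on $\operatorname{Fr}(5^G)$ would pull back to a solution on $X$ with $\mathbf\Delta^0_n$ fibers, contradicting Proposition 6. ∎

*Remark.* By Wadge's lemma [1, §21], a Borel subset of $X$ that is not $\mathbf\Sigma^0_n$ is $\mathbf\Pi^0_n$-hard. Since $X$ embeds equivariantly in $\operatorname{Fr}((2^\omega)^\Gamma)$, Propositions 2 and 6 also give the hardness form of the theorem, [7, Theorem 4.1].

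## 5. A by-product: projective but not Borel

Weilacher asks whether, under projective determinacy, some LCL on $\mathbb F_2$ has a projective solution on $\operatorname{Fr}((2^\omega)^{\mathbb F_2})$ but no Borel one [7, §5]. Making (L2) circular gives an example in ZFC.

**Theorem 7.** *Some LCL on $\mathbb F_2$ has no Borel solution on $\operatorname{Fr}((2^\omega)^{\mathbb F_2})$, but has a solution there whose fibers lie in the $\sigma$-algebra generated by the analytic sets.*

*Proof.* Take $A=\langle a_0,a_1\rangle$, and embed $\Gamma=A*B$ in $\mathbb F_2$. The LCL asks for a bit $d$ satisfying (L1) in place of $c_n$, and for functions $c_0,c_1$ such that $c_i$ obeys the parity rule for $(a_i,D_i)$, where
$$D_i=d^{-1}(i)\cap c_{1-i}^{-1}(0).$$

**Existence.** Choose a continuous $d$ as in Proposition 2. For a set $N$, let
$$\Phi_i(N)=\{x:\exists j\ge0\ \ a_i^jx\in d^{-1}(i)\setminus N\}.$$
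Each $\Phi_i$ reverses inclusions, so $\Phi=\Phi_0\circ\Phi_1$ is monotone and has a least fixed point $N_0$. Put $N_1=\Phi_1(N_0)$, and let $c_i$ be the canonical solution for $(a_i,\,d^{-1}(i)\setminus N_{1-i})$. Then $\{c_i\ne0\}=\Phi_i(N_{1-i})=N_i$, so $(c_0,c_1,d)$ is a solution.

The operator $\Phi$ acts on each $A$-orbit separately. Hence $x\in N_0$ if and only if every $M\subseteq A$ with $\Phi(Mx)\cap Ax\subseteq Mx$ contains $1$. This inclusion is a Borel condition on $(x,M)$, so $N_0$ is coanalytic. The fibers of the solution arise from Borel sets and translates of $N_0$ by countable Boolean operations, as required.

**No Borel solution.** As in the proof of Theorem 1, a Borel solution would pull back to a Borel solution $(c_0,c_1,d)$ on $X$. Say $c_0^{-1}(0)$ is $\mathbf\Sigma^0_\xi$, and take a Borel set $S\subseteq2^\omega$ that is not $\mathbf\Sigma^0_\xi$. The operation in (2) generates the Borel sets from the clopen sets. So there are a well-founded tree $R\subseteq\omega^{<\omega}$ and sets $(S_s)_{s\in R}$ such that $S_\emptyset=S$, the sets at leaves are clopen, and (2) holds at all other nodes. The root is not a leaf, since $S$ is not clopen.

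Partition $[0,1]$ into Borel sets $I_t$ of positive measure, indexed by $t\in R\setminus\{\emptyset\}$, and put $I_\emptyset=\emptyset$. Let $J_s$ be the union of $I_s$ and the sets $I_t$ for the children $t$ of $s$. For each $i\in2$, the sets $J_s$ with $|s|\equiv i\pmod 2$ partition $[0,1]$. Using the isomorphism theorem for measures [1, §17], let $a_i$ act on each of them as a Borel copy of a Bernoulli shift.

Let $A$ act diagonally on $Z=[0,1]\times\operatorname{Fr}(2^A)$, with the product measure. When $|s|\equiv i\pmod 2$, the generator $a_i$ is a Bernoulli shift on $Z_s=J_s\times\operatorname{Fr}(2^A)$.

Given $y\in2^\omega$, call $t\in R$ *dead* if it is a leaf with $y\notin S_t$, and *live* otherwise. Define $v_y:[0,1]\to2$ on $I_t$ to be the parity of $|t|$ if $t$ is dead, and the parity of $|t|-1$ if $t$ is live. With $f$ from Lemma 3, put
$$F_y(z,r)=f\big((v_y(hz))_{h\in A},\,r\big).$$
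This map is Borel and equivariant in $(z,r)$ and continuous in $y$. Moreover, $d(F_y(z,r))=v_y(z)$.

We show by well-founded induction that for each live $s$, with $i$ the parity of $|s|$,
$$c_i(F_y\zeta)=0\iff y\in S_s\qquad\text{for a.e. }\zeta\in Z_s .$$
Within $J_s$, we have $v_y=i$ exactly on the sets $I_t$ for the live children $t$ of $s$. So, by induction, $Z_s\cap F_y^{-1}D_i$ agrees up to a null set with the union of the sets $I_t\times\operatorname{Fr}(2^A)$ over the children $t$ with $y\in S_t$. This union is null exactly when $y\in S_s$: at a non-leaf this follows from (2), and at a live leaf both statements hold. Lemma 4 completes the induction.

Now take $s=\emptyset$ and apply Lemma 5 to $Z_\emptyset$ with its normalized measure. It follows that $S$ is $\mathbf\Sigma^0_\xi$, a contradiction. ∎
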